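\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\Z{\mathbf{Z}}
\def\C{\mathbf{C}}
\def\Proj{\mathbf{P}}
\def\arrow{\rightarrow}
\def\tr{\operatorname{tr}}
\def\res{\operatorname{res}}

\begin{document}

\title{Chow rings and cobordism of classifying spaces, by orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

For a linear algebraic group $G$ over the complex numbers, Totaro
\cite{TotaroBG} defined the Chow ring of $BG$ and factored its cycle
map as
$$CH^*BG\arrow MU^*BG\otimes_{MU^*}\Z\arrow H^*(BG,\Z).$$
His main result is that the first map is an isomorphism, and the
composite is injective, when $G$ is a finite abelian group, a symmetric
group, a torus, $GL(n)$, $Sp(2n)$, $O(n)$, $SO(2n+1)$, or $SO(4)$. For
the symmetric groups he showed that the composite is even additively
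split. We give a short proof of all these statements, with integer
coefficients.

The original proof calculates the two rings separately. On the
topological side, it needs the Morava $K$-theory of the symmetric groups
\cite{HKR}, the theorem of Ravenel, Wilson, and Yagita which passes from
Morava $K$-theory to cobordism \cite{RWY}, and the calculations of
$MU^*BO(n)$ by Wilson \cite{Wilson} and of $MU^*BSO(4)$ by Kono and
Yagita \cite{KY}. On the algebraic side, it constructs operations on
the Chow groups of singular cyclic products and compares them with
Nakaoka's basis for homology \cite{Nakaoka}; for $SO(4)$, it uses
Pandharipande's calculation \cite{Pandharipande}. We use none of these
results, and we do not need to find any relations in a cobordism ring.

The point is that restriction to an open orbit, which is always
surjective on Chow groups, is often surjective on equivariant cobordism
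as well. It is enough that the Euler classes of the normal bundles of
the other orbits are not zero divisors. Applied to $GL(n)$ acting on
quadratic forms, this shows at once that Chern classes generate
$MU^*BO(n)$. Applied to monomial matrices acting on $\C^m$, it leads
from $S_m$ to $\Z/p\wr S_m$. The latter group has index prime to $p$ in
$S_n$ for $m=\lfloor n/p\rfloor$, and so the symmetric groups can be
handled by induction. For injectivity, we write down homology classes
dual to a set of generators of the Chow groups.

Several of the ideas are borrowed. The Euler class criterion is due to
Atiyah and Bott \cite{AB}. Pomerleano and Teleman \cite{PT} proved that
it applies to complex cobordism, for connected groups, by way of Morava
$E$-theory. We need disconnected groups, and we give a direct proof,
combining their device of splitting off a circle with Landweber's
argument for the K\"unneth formula for $B\Z/d$ \cite{LandweberCoh}.
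Stratifying a representation to study $CH^*BG$ is the method of Vezzosi
\cite{Vezzosi} and Molina Rojas and Vistoli \cite{MV}; Inoue and Yagita
applied it to the cobordism of $BSO(n)$ \cite{IY}. Section \ref{inj}
keeps Totaro's plan of cutting approximations to the Sylow subgroups
into open subsets of affine spaces, and it uses Steenrod's chain complex
for a cyclic power \cite{SE}, whose integral cohomology was determined
in full by Leary \cite{Leary}. What I have not seen elsewhere is the
induction in section \ref{surj}, and the use of dual chains in place of
Totaro's cyclic product lemma, on which recent work such as \cite{CH}
still relies.

Section \ref{map} constructs the maps above and lists the general
results that we quote. Section \ref{euler} proves the criterion for
surjectivity. The symmetric groups are treated in sections \ref{surj}
and \ref{inj}, and the remaining groups in sections \ref{classical}
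and \ref{so4}.

\tableofcontents

\section{The map $CH^*BG\arrow MU^*BG\otimes_{MU^*}\Z$}
\label{map}

All varieties and groups are over $\C$. An \emph{approximation} for $G$
is an invariant open subset $E$ of a representation, on which $G$ acts
freely with quasi-projective quotient. For example, we can take the set
$E_N$ of surjective linear maps from $\C^N$ to a fixed faithful
representation. For a smooth $G$-variety $X$, one sets
$CH^i_GX=CH^i((X\times E)/G)$, where the complement of $E$ has
codimension greater than $i$ \cite{TotaroBG}, \cite{EG}. Two choices $E$
and $E'$ give the same group, since $(X\times E\times E')/G$ is obtained
from a vector bundle over either quotient by removing a subset of
codimension greater than $i$. These quotients are quasi-projective for
all the $X$ that we use. We write $MU^*_GX$ for the cobordism of the
Borel construction. Thus $CH^*_G(G/K)=CH^*BK$ and $MU^*_G(G/K)=MU^*BK$.
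Neither theory changes when we pass to an equivariant vector bundle, or
when we replace $K$ by its semidirect product with a unipotent group.

Apart from textbook material, we quote three general facts. Tensor
products with $\Z$ in cobordism are always taken over
$MU^*=\Z[x_1,x_2,\dotsc]$, where $x_i$ has degree $-2i$.

\begin{itemize}
\item[(a)] For a smooth variety $X$, the cycle map factors through a
ring homomorphism $CH^*X\arrow MU^*X\otimes\Z$ which doubles degrees and
is compatible with pullbacks, proper pushforwards, and Chern classes
\cite{TotaroMU}. This is needed even to state the theorem.
\item[(b)] Let $Y_n$ be the skeleta of a model for $BG$ with finite
skeleta. For each $j$, the tower $MU^jY_n$ satisfies the Mittag-Leffler
condition, and its limit is $MU^jBG$ \cite{Landweber}.
\item[(c)] The cobordism of a finite complex is generated as an
$MU^*$-module by elements of nonnegative degree
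\cite[Theorem 5.1]{Quillen}.
\end{itemize}

Define, degree by degree,
$$h^*_GX=\varprojlim_N\; MU^*((X\times E_N)/G)\otimes\Z,$$
and write $h^*BG$ when $X$ is a point. We have natural maps
$$CH^*_GX\arrow h^*_GX\leftarrow MU^*_GX,$$
the first by (a). Let $I_n$ be the image of $MU^*BG$ in $MU^*Y_n$. As in
\cite{TotaroBG}, the ring $MU^*BG\otimes_{MU^*}\Z$ means the completed
tensor product $\varprojlim (I_n\otimes\Z)$.

\begin{lemma}
\label{limit}
For every $G$, we have $MU^*BG\otimes_{MU^*}\Z=h^*BG$, and $MU^*BG$ maps
onto this ring. In particular, the cycle map of $BG$ factors through it.
\end{lemma}

\begin{proof}
The spaces $E_N/G$ have the homotopy types of finite complexes, and their
maps to $BG$ are more and more highly connected. So
$h^*BG=\varprojlim (MU^*Y_n\otimes\Z)$. Fix $i$ and $n$. Since
$MU^jY_n=0$ for $j>n$, (b) gives an $N$ such that $MU^jY_N$ has image
$I_n^j$ in $MU^jY_n$ for all $j\geq i$. Restriction therefore defines a
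map $(MU^*Y_N\otimes\Z)^i\arrow (I_n\otimes\Z)^i$. These maps are
inverse, in the limit, to the maps induced by $I_n\subset MU^*Y_n$.
Finally, $MU^*BG=\varprojlim I_n$ maps onto
$\varprojlim(I_n\otimes\Z)$ because the kernels $MU^{<0}\cdot I_n$ form
a tower of surjections.
\end{proof}

We can now state the result to be proved.

\begin{theorem}
\label{main}
Let $G$ be a finite abelian group, a symmetric group, a torus, $GL(n)$,
$Sp(2n)$, $O(n)$, $SO(2n+1)$, or $SO(4)$. Then
$$CH^*BG\arrow MU^*BG\otimes_{MU^*}\Z$$
is an isomorphism. These rings inject into $H^*(BG,\Z)$, and except
in the case of $SO(4)$ the injection is additively split.
\end{theorem}

Call a homogeneous class in $MU^*_GX$ \emph{algebraic} if its image in
$h^*_GX$ comes from $CH^*_GX$. By Lemma \ref{limit}, it suffices to show
two things for each group: that all classes in $MU^*BG$ are algebraic,
and that the cycle map to $H^*(BG,\Z)$ is injective, or split injective.

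By (a), sums, pullbacks, and proper pushforwards of algebraic classes
are algebraic. So is any homogeneous power series over $MU^*$ in Chern
classes of equivariant vector bundles, since its image in $h^*_GX$ is an
integer polynomial in those Chern classes. By (c), all classes of
negative degree are algebraic. Finally, if $K$ has finite index in $G$,
then $\tr(\res x)=\tr(1)x$ has the same image in $h^*BG$ as $[G:K]x$,
since $\tr(1)=[G:K]$ in the Chow ring. Hence
\begin{equation}
\label{transfer}
\text{if $\res x\in MU^*BK$ is algebraic, then so is
$[G:K]x\in MU^*BG$.}
\end{equation}

\section{Euler classes and open orbits}
\label{euler}

The following lemma fails for integral cohomology, already for
$K=\C^*\times\Z/2$ and a character of weight 2. It is the one place
where we use a special property of cobordism.

\begin{lemma}
\label{regular}
Let $F$ be a representation of a linear algebraic group $K$. Suppose
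that a central homomorphism $\lambda:\C^*\arrow K$ acts on $F$ by the
scalars $t^d$, where $d\neq 0$. Then multiplication by the Euler class
$e(F)$ is injective on $MU^*BK$.
\end{lemma}

\begin{proof}
We can assume that $d>0$. Let $Y$ be a finite connected subcomplex of
$BK$, let $M=MU^*Y$, and write $MU^*(Y\times\C\Proj^\infty)=M[[u]]$. Let
$[d](u)$ be the $d$-series of the formal group law, that is, the Euler
class of the character $t^d$.

We first show that $[d](u)$ acts injectively on $M[[u]]$. The ring
$MU^*$ is coherent, so $M$ is finitely presented, by induction on the
cells of $Y$. It is therefore extended from a finitely generated module
over some $R=\Z[x_1,\dotsc,x_s]$. Since $R$ is noetherian and $MU^*$ is
free over $R$, the module $M$ has a finite filtration whose quotients
are domains of the form
$$D=(R/\mathfrak{p})[x_{s+1},x_{s+2},\dotsc].$$
It suffices to see that $[d](u)\neq 0$ in the domain $D[[u]]$. Over a
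domain, a composite of nonzero series without constant term is nonzero,
so we can assume that $d$ is a prime $p$. The coefficient of $u^{p^k}$ in
$[p](u)$ is $mx_{p^k-1}$ plus a polynomial in the earlier generators,
with $m$ prime to $p$; this is part of the theorems of Lazard and Quillen
on the structure of $MU^*$ \cite[Part II]{Adams}. If $p=0$ in $D$, this
coefficient is nonzero in $D$ once $p^k-1>s$. Otherwise the coefficient
$p$ of $u$ is nonzero. The claim follows.

Now suppose that $e(F)y=0$. Pull this equation back to
$Y\times\C\Proj^\infty$ by the homomorphism $K\times\C^*\arrow K$,
$(k,t)\mapsto k\lambda(t)$. We get an equation $e'y'=0$ in $M[[u]]$,
where $y'$ has constant term $y|_Y$. The kernel $J$ of restriction from
$M$ to a point is a nilpotent ideal, and
$e'\equiv [d](u)^{\dim F}$ modulo $J[[u]]$. So a power of $[d](u)$ kills
$y'$, and hence $y'=0$. Thus $y$ vanishes on every $Y$, and $y=0$ by (b).
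\end{proof}

\begin{lemma}
\label{orbit}
Let $V$ be a representation of $H$ with finitely many orbits
$O_0,\dotsc,O_r$, numbered so that each $U_k=O_0\cup\dots\cup O_k$ is
open. Write $O_0=H/G$. For each $k\geq 1$, suppose that the stabilizer
of a point of $O_k$ is the semidirect product of a group $K_k$ with a
normal unipotent subgroup, and that the normal space to $O_k$ at that
point satisfies the hypothesis of Lemma \ref{regular} for $K_k$. Then
the restriction $MU^*BH\arrow MU^*BG$ is surjective.
\end{lemma}

\begin{proof}
Let $c$ be the codimension of $O_k$. In the Gysin sequence
\begin{equation}
\label{gysin}
MU^{i-2c}_HO_k\arrow MU^i_HU_k\arrow MU^i_HU_{k-1}\arrow
MU^{i+1-2c}_HO_k\arrow MU^{i+1}_HU_k,
\end{equation}
the last map becomes multiplication by the Euler class of the normal
bundle when we restrict back to $O_k$. So it is injective, by Lemma
\ref{regular}, and $MU^*_HU_k\arrow MU^*_HU_{k-1}$ is surjective. Thus
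$MU^*BH=MU^*_HV$ maps onto $MU^*_HO_0=MU^*BG$.
\end{proof}

\section{The symmetric group: surjectivity}
\label{surj}

Let $\mu_d$ be the kernel of $t\mapsto t^d$ on $\C^*$, so that
$\mu_0=\C^*$ and $\mu_1=1$. Write $A\wr S_m$ for $A^m\rtimes S_m$.

\begin{theorem}
\label{wreath}
If $G$ is a finite product of groups $\mu_d\wr S_m$, with $d\geq 0$ and
$m\geq 1$, then all classes in $MU^*BG$ are algebraic.
\end{theorem}

This includes the symmetric groups, the finite abelian groups, and the
tori. The proof comes from one family of representations, used twice.

\begin{lemma}
\label{monomial}
Let $L$ be any linear algebraic group, let $H=(\C^*\wr S_m)\times L$,
and let $H_k=(\C^*\wr S_k)\times(\C^*\wr S_{m-k})\times L\subset H$.

(1) The restriction $MU^*BH\arrow MU^*B((\mu_d\wr S_m)\times L)$ is
surjective for all $d\geq 0$.

(2) Every class in $MU^iBH$ is the sum of a class pulled back from
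$B(S_m\times L)$ and of proper pushforwards of classes in
$MU^{i-2k}BH_k$, for $1\leq k\leq m$.
\end{lemma}

\begin{proof}
For (1), we can assume that $d\geq 1$. Let $H$ act on $V=\C^m$, with
$S_m$ permuting the coordinates, $(t_1,\dotsc,t_m)$ multiplying them by
$t_1^d,\dotsc,t_m^d$, and $L$ acting trivially. The orbits are the sets
$O_k$ of vectors with exactly $k$ coordinates equal to zero. The point
$(0,\dotsc,0,1,\dotsc,1)$ of $O_k$ has stabilizer
$$K_k=(\C^*\wr S_k)\times(\mu_d\wr S_{m-k})\times L.$$
The diagonal $\C^*$ in the first factor is central in $K_k$, and it acts
on the normal space $\C^k$ by $t^d$. So (1) follows from Lemma
\ref{orbit}.

For (2), use the same representation with $d=1$. Then $K_k$ is a retract
of $H_k$. Let $V_k$ be the disjoint union of the coordinate subspaces of
codimension $k$, with its finite map $f_k:V_k\arrow V$. We have
$MU^*_HV_k=MU^*BH_k$. Over $U_k=O_0\cup\dots\cup O_k$, the map $f_k$ is
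just the inclusion of $O_k$. The resulting restriction
$MU^*_HV_k\arrow MU^*_HO_k$ is the map $MU^*BH_k\arrow MU^*BK_k$, which
is surjective because of the retraction.

Let $x\in MU^i_HV$. After subtracting a class pulled back by the
retraction $H\arrow K_0=S_m\times L$, we can assume that $x$ vanishes on
$U_0$. If $x$ vanishes on $U_{k-1}$, then by \eqref{gysin} its
restriction to $U_k$ is the pushforward of a class on $O_k$. Extend that
class to $y\in MU^{i-2k}_HV_k$. Then $x-f_{k*}y$ vanishes on $U_k$.
Continuing until $U_m=V$ proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{wreath}]
We use induction on the degree $i$, for all these groups at once; there
is nothing to prove for $i<0$. For fixed $i$, we use induction on the sum
of the numbers $m$ over the factors of $G$. The trivial group is clear,
so write $G=(\mu_d\wr S_m)\times L$.

For a prime $p$, let $q=\lfloor m/p\rfloor<m$. The subgroup
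$(\mu_p\wr S_q)\times L$ of $S_m\times L$ has index $m!/(p^qq!)$, which
is prime to $p$. All its classes of degree $i$ are algebraic, by the
inner induction. By \eqref{transfer}, each class in
$MU^iB(S_m\times L)$ becomes algebraic after multiplication by an integer
prime to $p$. Since $p$ is arbitrary, each such class is algebraic. By
Lemma \ref{monomial}(2) and the induction on degree, all classes in
$MU^iB((\C^*\wr S_m)\times L)$ are algebraic. By Lemma
\ref{monomial}(1), so are all classes in $MU^iBG$.
\end{proof}

\section{The symmetric group: injectivity}
\label{inj}

\begin{theorem}
\label{split}
The cycle map $CH^*BS_n\arrow H^*(BS_n,\Z)$ has an additive left inverse.
\end{theorem}

Fix a prime $p$. A \emph{dual basis} for a smooth connected
quasi-projective variety $X$ will mean the following data, indexed by a
finite set of labels $b$.

\begin{itemize}
\item[(i)] A filtration of $X$ by closed subsets whose successive
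differences $U_b$ are isomorphic to nonempty open subsets of affine
spaces. Let $Z_b$ be the closure of $U_b$, and $z_b\in CH^*X$ its class.
\item[(ii)] Integers $a_b\in\{0,p,p^2,\dotsc\}$ such that $a_bz_b=0$.
\item[(iii)] Integral singular chains $\sigma_b$ of dimension
$2\operatorname{codim}Z_b$, with boundary divisible by $a_b$, such that
$\langle z_{b'},\sigma_b\rangle\equiv\delta_{bb'}\pmod{a_b}$ for all $b'$.
\end{itemize}
Here congruence modulo 0 means equality, and pairings between different
degrees are zero. The classes $z_b$ generate $CH^*X$, by the localization
sequence. So, given a dual basis, the formula
$$r(y)=\sum_b\langle y,\sigma_b\rangle z_b$$
defines a left inverse $r:H^*(X,\Z)\arrow CH^*X$ to the cycle map.
A point has a dual basis, with $a=0$. A product of two varieties with
dual bases has one too: take the products of the strata and of the
chains, and the greatest common divisors of the integers.

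\begin{lemma}
\label{cyclic}
If $X$ has a dual basis, then so does
$X'=(X^p\times(\C^N-0))/\mu_p$, where $\mu_p$ permutes the factors of
$X^p$ cyclically and acts on $\C^N$ by scalars.
\end{lemma}

\begin{proof}
Let $\pi:X^p\times(\C^N-0)\arrow X'$ be the covering map. The coordinates
$w_1,\dotsc,w_N$ on $\C^N$ are sections of a line bundle on $X'$, whose
first Chern class $t$ satisfies $pt=0$. We use two kinds of strata.

First, for each nonconstant sequence $\beta=(b_1,\dotsc,b_p)$, up to
rotation, we take the image of
$U_{b_1}\times\dots\times U_{b_p}\times(\C^N-0)$. This set maps
isomorphically to its image, since $p$ is prime. Its class is
$z_\beta=\pi_*(z_{b_1}\times\dots\times z_{b_p}\times 1)$, which is
killed by $a_\beta:=\gcd(a_{b_1},\dotsc,a_{b_p})$.

Second, for each $b$ and each $0\leq j<N$, we take
$$(U_b^p\times\{w_1=\dots=w_j=0,\ w_{j+1}\neq 0\})/\mu_p.$$
This is open in $(\C^*\times A)/\mu_p$ for a representation $A$ of
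$\mu_p$. Diagonalizing $A$ and multiplying its coordinates by powers of
$w_{j+1}$ identifies that quotient with $\C^*\times A$, as (i) requires.
The class of this stratum is $z_{b,j}=t^jz_{b,0}$. For $j>0$, it is
killed by $a_{b,j}:=p$. Also
$pz_{b,0}=\pi_*(z_b\times\dots\times z_b\times 1)$, so $z_{b,0}$ is
killed by $a_{b,0}:=pa_b$. To get a filtration by closed subsets, number
the labels $b$ in the order of the filtration of $X$, and order the new
strata by the sum of their $p$ labels, and for each $b$ by decreasing $j$.

It remains to construct the chains. Let $g$ be the generator
$e^{2\pi i/p}$ of $\mu_p$, and let $\nu=1+g+\dots+g^{p-1}$. Let $W$ be
the usual cellular chain complex of $S^{2N-1}$. It is free of rank one
over $\Z[\mu_p]$ in each degree from 0 to $2N-1$, with boundary maps
alternately $g-1$ and $\nu$. If $C$ is the singular chain complex of $X$,
then the Eilenberg--Zilber map shows that $X'$ has chain complex
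$W\otimes_{\mu_p}C^{\otimes p}$, up to homotopy equivalence
\cite[Chapter VII]{SE}. Let $\tau_j:W_{2j}\arrow\Z$ be an invariant
cocycle representing $t^j$ on the lens space, with $\tau_0$ the
augmentation. Let $e_0\in W_0$ be a vertex. For $0<j<N$, the class $t^j$
generates a group of order $p$, so we can choose $e_j\in W_{2j}$ with
$\tau_j(e_j)\equiv 1\pmod p$.

Represent the class of $Z_b$ with supports by a cocycle $\zeta_b$
vanishing on the chains in $X-Z_b$. Then our classes on $X'$ are
represented by the cocycles
$$z_\beta:\ \tau_0\otimes
\bigl((\zeta_{b_1}\otimes\dots\otimes\zeta_{b_p})\circ\nu\bigr),
\qquad\qquad z_{b,j}:\ \tau_j\otimes\zeta_b^{\otimes p}.$$
The first formula is the definition of the transfer. For the second,
$\tau_0\otimes\zeta_b^{\otimes p}$ defines a class supported on the
irreducible subvariety $(Z_b^p\times(\C^N-0))/\mu_p$, in degree twice its
codimension. It is therefore a multiple of the class of that subvariety,
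and pulling back by $\pi$ shows that the multiple is 1. Multiplying by
$t^j$ gives the general case.

Write $\partial\sigma_b=a_b\rho_b$ with $\rho_b$ a cycle (zero if
$a_b=0$), and put $v_b=\rho_b\otimes\sigma_b^{\otimes(p-1)}$. Then
$\partial(\sigma_b^{\otimes p})=a_b\nu v_b$, with no signs since
$\sigma_b$ has even dimension, and $\partial v_b$ is divisible by $a_b$.
Choose $\gamma\in W_1$ with $\partial\gamma=(\nu-p)e_0$. Define
\begin{align*}
\sigma_\beta&=e_0\otimes\sigma_{b_1}\otimes\dots\otimes\sigma_{b_p},\\
\sigma_{b,j}&=e_j\otimes\sigma_b^{\otimes p}\qquad (j>0),\\
\sigma_{b,0}&=e_0\otimes\sigma_b^{\otimes p}-a_b\gamma\otimes v_b.
\end{align*}
The first is a cycle modulo $a_\beta$. The second is a cycle modulo $p$,
because $\partial e_j\in\nu W$ and $\sigma_b^{\otimes p}$ is invariant.
The third has boundary
$pa_b\,e_0\otimes v_b+a_b\gamma\otimes\partial v_b$, which is divisible
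by $pa_b$ since $p$ divides $a_b$.

We check the pairings, using $\zeta_{b'}(\sigma_b)\equiv\delta_{bb'}
\pmod{a_b}$. For $j>0$, the chain $\sigma_{b,j}$ can pair nontrivially
only with the classes $z_{b',j}$, and the value is
$\tau_j(e_j)\zeta_{b'}(\sigma_b)^p\equiv\delta_{bb'}\pmod p$. The other
chains pair to zero with $z_{b',j}$ for $j>0$. Modulo $a_\beta$, the
chain $\sigma_\beta$ pairs to $\delta_{\beta\beta'}$ with $z_{\beta'}$,
since the rotations of $\beta$ are distinct, and to 0 with $z_{b,0}$,
since some $b_i$ differs from $b$. Finally, all our cocycles vanish on
$\gamma\otimes v_b$, and so modulo $pa_b$ we have
$$\langle z_\beta,\sigma_{b,0}\rangle
=p\prod_i\zeta_{b_i}(\sigma_b)\equiv 0,\qquad
\langle z_{b',0},\sigma_{b,0}\rangle
=\zeta_{b'}(\sigma_b)^p\equiv\delta_{bb'}.$$
The last step uses that $x\equiv y\pmod a$ implies
$x^p\equiv y^p\pmod{pa}$ when $p$ divides $a$.
\end{proof}

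\begin{proof}[Proof of Theorem \ref{split}]
Let $P_0=1$ and $P_{k+1}=P_k^p\rtimes\mu_p$. Let $X_0$ be a point and
$X_{k+1}=X_k'$. Then $X_k=E/P_k$, where $E$ is a product of copies of
$\C^N-0$, an approximation whose complement has codimension at least $N$.
A Sylow $p$-subgroup $P$ of $S_n$ is a product of groups $P_k$. By Lemma
\ref{cyclic}, with $N$ large compared to the degree in question, the
cycle map of $BP$ has a left inverse $r_p$. The map
$$\tr\circ\, r_p\circ\res:H^*(BS_n,\Z)\arrow CH^*BS_n,$$
composed with the cycle map of $BS_n$, is multiplication by $[S_n:P]$.
As $p$ varies, these indices have greatest common divisor 1. So an
integer combination of these maps is a left inverse.
\end{proof}

Theorems \ref{wreath} and \ref{split} prove Theorem \ref{main} for the
symmetric groups.

\section{Abelian groups and the classical groups}
\label{classical}

Let $G$ be a finite abelian group or a torus, and write it as a product
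of groups $\mu_d$. All classes in $MU^*BG$ are algebraic by Theorem
\ref{wreath}. For any $L$, the projective bundle theorem gives
$CH^*B(\C^*\times L)=CH^*BL[u]$. For $d>0$, we can approximate
$B(\mu_d\times L)$ by the complement of the zero section in $O(d)$, and so
$CH^*B(\mu_d\times L)=CH^*BL[u]/(du)$. Thus $CH^*BG$ is the tensor
product of the rings $\Z[u]/(du)=H^*(B\mu_d,\Z)$. Its map to $H^*(BG,\Z)$
is split injective by the K\"unneth theorem.

Next let $G_n$ be $GL(n)$ or $Sp(2n)$. The cohomology of $BG_n$ is the
polynomial ring on the Chern classes $c_1,\dotsc,c_n$, respectively
$c_2,c_4,\dotsc,c_{2n}$, of the standard representation. So $MU^*BG_n$ is
the ring of power series in these classes, and all its classes are
algebraic. The nonzero vectors in the standard representation form one
orbit, whose stabilizer is the semidirect product of $G_{n-1}$ with a
unipotent group. By the localization sequence, $CH^*BG_n$ modulo the top
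Chern class is $CH^*BG_{n-1}$, as in \cite{MV}. By induction the listed
classes generate the Chow ring, which is therefore equal to the
cohomology ring.

For $O(n)$, let $GL(n)$ act on the space of quadratic forms on $\C^n$.
The orbit $O_k$ consists of the forms whose radical has dimension $k$,
and $O_0=GL(n)/O(n)$. Up to a unipotent radical, the stabilizer of a
point of $O_k$ is $O(n-k)\times GL(k)$. The normal space is the space of
quadratic forms on the radical, on which the center of $GL(k)$ acts by
$t^{-2}$. By Lemma \ref{orbit},
\begin{equation}
\label{wilson}
MU^*BGL(n)\arrow MU^*BO(n)\quad\text{is surjective.}
\end{equation}
In particular, all classes in $MU^*BO(n)$ are algebraic.

For injectivity we repeat Totaro's argument. Restriction to $O_0$ is
surjective on Chow groups, so $c_1,\dotsc,c_n$ generate $CH^*BO(n)$. The
standard representation is isomorphic to its dual, which makes the odd
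Chern classes 2-torsion. Thus $CH^*BO(n)$ is a quotient of
$$A=\Z[c_1,\dotsc,c_n]/(2c_1,2c_3,\dotsc)=A_0\oplus A_1,$$
where $A_0=\Z[c_2,c_4,\dotsc]$ and $A_1$ is the $\Z/2$-vector space
spanned by the remaining monomials. On a maximal torus, $c_{2i}$
restricts up to sign to the $i$th elementary symmetric function in the
squares of the generators. So the map from $A$ to the cohomology of the
torus is split injective on $A_0$ and zero on $A_1$. In
$H^*(BO(n),\Z/2)=\Z/2[w_1,\dotsc,w_n]$, the class $c_i$ becomes $w_i^2$,
and so all monomials in the $c_i$ are linearly independent there. This
gives a map $H^*(BO(n),\Z)\arrow A_1$ which is zero on $A_0$ and the
identity on $A_1$. Together these two observations give a left inverse to
$A\arrow H^*(BO(n),\Z)$. Hence $A=CH^*BO(n)$, and the cycle map is split
injective.

Finally, $SO(2n+1)$ is a retract of $O(2n+1)=SO(2n+1)\times\mu_2$. Both
the algebraicity of all cobordism classes and the split injectivity of
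the cycle map pass to retracts.

\section{The group $SO(4)$}
\label{so4}

Let $G=SO(4)$, with standard representation $V$, and let $P=\Proj^3$ be
the space of lines $\ell$ in $V$. There are two orbits. The quadric
$i:Q\arrow P$ of isotropic lines is $\Proj^1\times\Proj^1$, the flag
variety of $G$. So the equivariant Chow ring and cobordism of $Q$ are
those of $BT$, for a maximal torus $T$. The complement $U$ is $G/O(3)$,
where $O(3)$ acts on $V/\ell\cong\ell^\perp$ by its standard
representation. By the projective bundle theorem, $CH^*_GP$ and $h^*_GP$
are free over $CH^*BG$ and $h^*BG$, with basis $1,\xi,\xi^2,\xi^3$, where
$\xi=c_1O(1)$.

Let $x\in MU^*BG$, and pull it back to $P$. By \eqref{wilson}, it agrees
on $U$ with a power series in the Chern classes of the bundle $V/\ell$,
which is defined on all of $P$. The difference is $i_*y$ for some
$y\in MU^*_GQ=MU^*BT$, and $y$ is a power series in Chern classes of line
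bundles. So $x$ becomes algebraic on $P$. Comparing the coefficients of
the basis element 1 shows that $x$ is algebraic.

Now let $z\in CH^*BG$ map to zero in cohomology. The cycle maps of
$BO(3)$ and $BT$ are injective, so the pullback of $z$ to $P$ vanishes on
both $U$ and $Q$. The first fact lets us write it as $i_*y$, and the
second then gives
$$0=i^*i_*y=2\xi\cdot y\qquad\text{in }CH^*_GQ=CH^*BT.$$
This is a polynomial ring over $\Z$, and $\xi$ is nonzero in it because
$T$ acts nontrivially on the isotropic lines that it preserves. So $y=0$,
and hence $z=0$. This completes the proof of Theorem \ref{main}.

\end{document}
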